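# Every extension of Kac algebras is a cocycle bicrossproduct

Claude

*Autonomous unpublished manuscript*

**Abstract**

The cocycle bicrossproduct construction produces an extension of two given locally compact quantum groups. We study the converse problem. We prove that every extension of a Kac algebra by a Kac algebra is a cocycle bicrossproduct. The middle term need not be a Kac algebra, and no compactness, discreteness, unimodularity or regularity is assumed. It is enough that the two ends have trivial scaling groups. The conclusion also holds for arbitrary ends when one of their von Neumann algebras is properly infinite.

We also show that the statement fails for general quantum groups. There is an extension of compact quantum groups, with quotient $\mathbb Z_2$, that is not a cocycle bicrossproduct. Throughout, von Neumann algebras have separable preduals.

## 0. Introduction

Let $G$ be a second countable locally compact group and $N$ a closed normal subgroup. The quotient map has a Borel section. It identifies $G$, as a measure space, with the product of $N$ and $G/N$. The multiplication is then described by an action and a 2-cocycle. The extension theory of groups rests on this fact.

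For quantum groups, the corresponding construction is the *bicrossproduct*. It goes back to Kac [K], and was developed by Majid [M1, M2] and by Baaj and Skandalis [B-S]. Delvaux, Van Daele and Wang carried it out for multiplier Hopf algebras [De-VD-W]. Vaes and Vainerman gave its general form, with cocycles, for locally compact quantum groups [V-V1]. In each case the result is an extension of the two given objects. The basic question is whether *all* extensions are obtained in this way.

Kac proved this for an extension of a finite group and the dual of a finite group. Schneider [S] proved it for finite-dimensional Hopf algebras, building on the Nichols–Zoeller theorem [N-Z]. In infinite dimensions the purely algebraic statement is false, already because $SU(2)\to SO(3)$ has no polynomial section. So the question belongs to the measurable setting.

There, Vaes and Vainerman showed that the cocycle bicrossproducts are exactly the *cleft* extensions, that is, those with a quantum analogue of a Borel section. They proved that cleftness is automatic when the two ends come from discrete groups. In the classification results of [V-V1], [V-V2] and [B-S-V], cleftness is otherwise a hypothesis. Our *main purpose* is to remove it. The terminology in the following statement is recalled in Section 1.

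**Theorem.** *Let $A\to M\to\hat B$ be an extension of locally compact quantum groups.*

*i) If the scaling groups of $A$ and $B$ are trivial, in particular if $A$ and $B$ are Kac algebras, then the extension is a cocycle bicrossproduct.*

*ii) The same is true if one of the von Neumann algebras $A$ and $B$ is properly infinite.*

*iii) There is an extension with $M$ compact and $A=\mathbb C^2$ that is not a cocycle bicrossproduct. In i), the hypothesis cannot be dropped for either end.*

Part i) is the main result. It is not an instance of a general fact about free actions, since the Kac algebra of $O_3^+$ has Galois objects that are not cleft [Bi, B-DR-V]. The proof uses both ends. The Hilbert space of $M$ carries four commuting algebras: a left and a right copy of $A$, and a left and a right copy of $B$. Cleftness comes down to the equality $d_1=1$ for a certain Murray–von Neumann coupling function. We do not compute $d_1$ directly. We relate it to two other coupling functions by
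$$d_1d_2=1,\qquad d_1d_3=1,\qquad d_2d_3=1 .$$
The first equation comes from the extension, the second from its dual, and the third from a commutation theorem.

Part ii) is in the spirit of the theory of dominant actions [C-T]; see also Section 6 of [V]. For Galois co-objects, the link between cleftness and triviality of a W$^*$-module appears in [DC]. Part iii) combines the monoidal equivalences of [Bi, B-DR-V] with equivariantization, a known source of exact sequences [Br-N].

*Content of the paper*

In *Section 1* we recall the definitions and prove the commutation theorem. In *Section 2* we show that an extension always has enough partial sections, and we deduce ii). *Section 3* contains the main computation, an identity between traces. In *Section 4* we prove i), draw some consequences, and construct the example in iii). *Section 5* lists what remains open.

*Notations, conventions and basic references*

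We use the theory of [K-V1, K-V2]. For traces, weights and comparison of projections we refer to [T]. Tensor products are von Neumann algebraic, $\iota$ is the identity map, and $P\vee Q$ is the von Neumann algebra generated by $P$ and $Q$. We write $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$.

For a locally compact quantum group $(M,\Delta)$, the Haar weights are $\varphi$ and $\psi=\varphi R=\varphi_\delta$. Their GNS maps $\Lambda$ and $\Gamma$ take values in a Hilbert space $H$, in which we fix an orthonormal basis $(e_n)$. The modular objects of $\varphi$ are $J,\nabla,\sigma$. The scaling group is $\tau$ and the unitary antipode is $R$. A hat refers to the dual, and a subscript to another quantum group.

The unitaries $W\in M\otimes\hat M$ and $V\in\hat M'\otimes M$ satisfy
$$\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*,\qquad(\Delta\otimes\iota)W=W_{13}W_{23},\qquad(\iota\otimes\Delta)V=V_{12}V_{13},$$
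$$\Lambda((\mu\otimes\iota)\Delta(x))=(\mu\otimes\iota)(W^*)\Lambda(x),\qquad\Gamma((\iota\otimes\mu)\Delta(x))=(\iota\otimes\mu)(V)\Gamma(x).$$
We have $\hat W=W_{21}^*$, $(R\otimes\hat R)W=W$ and $\Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta$. For $x\in M$ and $y\in\hat M$,
$$R(x)=\hat Jx^*\hat J,\qquad\hat R(y)=Jy^*J,\qquad\hat\tau_t(y)=\nabla^{it}y\nabla^{-it}.$$
The operators $J$ and $\hat J$ commute up to a scalar. Only scalars satisfy $\Delta(x)=1\otimes x$. The *Plancherel formula* says that $\hat\Lambda((\omega\otimes\iota)W)=\xi$ whenever $\omega\in M_*$ and $\omega(x^*)=\langle\xi,\Lambda(x)\rangle$ for all $x\in\mathfrak N_\varphi$.

If $\tau$ is trivial, then so is $\hat\tau$, and
$$R((\iota\otimes\omega)W)=(\iota\otimes\omega)(W^*),\qquad\nabla^{it}=\hat J\hat\delta^{it}\hat J. \tag{0.1}$$
A *Kac algebra* is a locally compact quantum group with trivial $\tau$ and with $\delta$ affiliated with the center.

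## 1. Extensions and four commuting algebras

Let $(M,\Delta)$ be a locally compact quantum group. Let $A\subseteq M$ and $B\subseteq\hat M$ be von Neumann subalgebras that are locally compact quantum groups for the restricted coproducts. Their unitary antipodes and scaling groups are the restrictions of those of $M$ and $\hat M$. We put
$$a^\circ=Ja^*J\quad(a\in A),\qquad b^\circ=\hat Jb^*\hat J\quad(b\in B).$$

Let $L=\hat B$, with multiplicative unitary $W_L\in L\otimes B$. Let $U\in B^\circ\otimes L$ be the image of $(W_L)_{21}$ under the anti-isomorphism $b\otimes f\mapsto b^\circ\otimes R_L(f)$. Then $\alpha(x)=U(x\otimes1)U^*$ defines a right action of $L$ on $M$, and
$$(\alpha\otimes\iota)W=W_{13}(W_L)_{23},\qquad(\iota\otimes\alpha)V=V_{12}U_{13},\qquad(\iota\otimes\alpha)\Delta=(\Delta\otimes\iota)\alpha. \tag{1.1}$$
Up to the flip, this is the action $\theta$ of [V-V1, Proposition 3.1]. One should think of it as right translation by a closed subgroup.

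**1.1 Definition** ([V-V1]). We call $A\to M\to\hat B$ an *extension*, with *ends* $A$ and $B$, if $A$ is the fixed point algebra of $\alpha$. The extension is *cleft* if the space
$$\mathcal X=\{X\in M\otimes B\mid(\alpha\otimes\iota)X=(W_L^*)_{23}X_{13}\}$$
contains a unitary.

We use two results from Section 3 of [V-V1]. First, the dual sequence $B\to\hat M\to\hat A$ is again an extension. Second, an extension is a cocycle bicrossproduct of its ends if and only if it is cleft (see Theorem 3.6 there). So we will not need the formulas for the cocycles.

From now on we fix an extension. By definition $A=M\cap(B^\circ)'$, and dually $B=\hat M\cap(A^\circ)'$. Conjugation by $J$ interchanges $A$ and $A^\circ$ and preserves each of $B$ and $B^\circ$. Conjugation by $\hat J$ interchanges $B$ and $B^\circ$ and preserves each of $A$ and $A^\circ$. It follows that these four algebras commute with each other, and that
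$$B=\hat M\cap A',\qquad B^\circ=\hat M'\cap A'=\hat M'\cap(A^\circ)',\qquad(A^\circ)'=M\vee B^\circ. \tag{1.2}$$
We write
$$P_1=A^\circ\vee B^\circ,\qquad P_2=A\vee B^\circ,\qquad P_3=A^\circ\vee B,\qquad P_4=A\vee B.$$

**1.2 Proposition.** *Multiplication identifies each $P_i$ with the tensor product of its two generating algebras. Moreover $P_1'=P_4$ and $P_2'=P_3$. In particular, the four algebras $P_i$ have the same center $Z$.*

**Proof.** After conjugation by $J$ and $\hat J$, it is enough to treat $P_2$. The formula $\gamma(x)=W^*(1\otimes x)W$ defines a left action of $M$ on $B(H)$. It restricts to $\Delta$ on $M$, and its fixed point algebra is $\hat M'$. Since $B'=A\vee\hat M'$, we have $\gamma(B')\subseteq A\otimes B'$.

Consider $V_A\in B(H_A)\otimes A$ as an operator on $H_A\otimes H$, and put
$$\Phi(x)=V_A^*\gamma(x)V_A\qquad(x\in B').$$
This is a faithful normal homomorphism with $\Phi(a)=a\otimes1$ and $\Phi(b^\circ)=1\otimes b^\circ$. Hence $P_2\cong A\otimes B^\circ$.

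We know that $P_2\subseteq P_3'$. Conversely, take $x\in P_3'=B'\cap(M\vee B^\circ)$. The algebra $M\vee B^\circ=(A^\circ)'$ is invariant under $\gamma$ and contains $A$. So the second leg of $\Phi(x)$ lies in $(A^\circ)'$. Also
$$(\iota\otimes\gamma)\Phi(x)=(V_A^*)_{13}(V_A^*)_{12}\,(\Delta\otimes\iota)\gamma(x)\,(V_A)_{12}(V_A)_{13}=\Phi(x)_{13}.$$
So this leg lies in $\hat M'$ as well, and hence in $B^\circ$ by (1.2). Therefore $\gamma(x)\in M\otimes P_2$.

The algebra $P_2$ is invariant under $\gamma$. By [V, Theorem 2.7], $\gamma(P_2)$ consists of all $y\in M\otimes P_2$ with $(\Delta\otimes\iota)y=(\iota\otimes\gamma)y$. Thus $\gamma(x)\in\gamma(P_2)$, and $x\in P_2$.

Finally, the center of each $P_i$ is the commutant of $A\cup A^\circ\cup B\cup B^\circ$. $\square$

**1.3 Example.** Let $G=G_1G_2$ be a finite group, with subgroups satisfying $G_1\cap G_2=\{e\}$. The bicrossproduct acts on $\ell^2(G)$. Each element has two decompositions $gs=s'g'$, with $g,g'\in G_1$ and $s,s'\in G_2$. The four algebras consist of the functions of $s$, $s'$, $g$ and $g'$ respectively. Proposition 1.2 says that one coordinate in $G_1$ and one in $G_2$ determine the other two.

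## 2. The module of sections

In this section the extension is arbitrary. We first rewrite the definition of $\mathcal X$.

**2.1 Lemma.** *An element $X\in M\otimes B$ lies in $\mathcal X$ if and only if $WX\in A\otimes\hat M$. The extension is cleft if and only if its dual is cleft.*

**Proof.** The first statement follows from (1.1). So cleftness means that $W=YX^*$ with unitaries $Y\in A\otimes\hat M$ and $X\in M\otimes B$. In that case $\hat W=X_{21}Y_{21}^*$, which is the same condition for the dual. $\square$

The space $\mathcal X$ is $\sigma$-weakly closed, and
$$\mathcal X(A\otimes B)\subseteq\mathcal X,\qquad(A\otimes Z(B))\mathcal X\subseteq\mathcal X,\qquad\mathcal X^*\mathcal X\subseteq A\otimes B.$$
In particular, it contains the partial isometry in the polar decomposition of each of its elements.

**2.2 Proposition.** *The left supports of the elements of $\mathcal X$ have supremum $1$, and so do the right supports. If $A$ or $B$ is properly infinite, the extension is cleft.*

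**Proof.** In this proof, $A'$ denotes the commutant of $A$ on $H_A$. Consider the subalgebras
$$C_0=A'\otimes A,\qquad C_1=(A'\otimes1)\vee\Delta(A)$$
of $B(H_A)\otimes A$. Conjugation by $W_A^*$ gives an isomorphism $\kappa:C_0\to C_1$ with $\kappa(a'\otimes a)=(a'\otimes1)\Delta(a)$. By coassociativity, $(\kappa\otimes\iota)(\iota\otimes\Delta)=(\iota\otimes\Delta)\kappa$.

Put $E_i=C_i\vee(1\otimes\hat M')$, acting on $H_A\otimes H$. The faithful map $\iota\otimes\gamma$ sends $E_i$ onto
$$(\iota\otimes\Delta)(C_i)\vee(1\otimes1\otimes\hat M')\subseteq C_i\otimes B(H).$$
The map $\kappa\otimes\iota$ sends the first of these images onto the second. So $\kappa$ extends to an isomorphism $E_0\to E_1$ that fixes $1\otimes\hat M'$.

Consider the operators $Y$ with $Y\kappa(x)=xY$ for all $x\in E_0$. They intertwine two faithful normal representations. So their left supports have supremum $1$, and so do their right supports.

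Such a $Y$ lies in $A\otimes\hat M$ and satisfies $Y\Delta(a)=(1\otimes a)Y$. Hence $WY^*$ commutes with $1\otimes A$, and lies in $M\otimes B$ by (1.2). Applying $R\otimes\hat R$ and taking adjoints, we find that
$$X=W^*(R\otimes\hat R)(Y)$$
lies in $M\otimes B$. By Lemma 2.1 it lies in $\mathcal X$. This proves the first statement.

The commutants of $E_0$ and $E_1$ both contain $1\otimes B$. If $B$ is properly infinite, so are these commutants. The Hilbert space is separable, so $\kappa$ is then spatial and we can take $Y$ unitary. If $A$ is properly infinite, we apply this argument to the dual extension. $\square$

This proves part ii) of the theorem.

**2.3 Notation.** Fix a maximal family $(X_i)$ of non-zero partial isometries in $\mathcal X$ with orthogonal ranges. For $X\in\mathcal X$, the element $X-\sum_iX_iX_i^*X$ lies in $\mathcal X$, so it is zero by maximality. Proposition 2.2 then gives $\sum_iX_iX_i^*=1$.

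## 3. An identity between traces

It remains to treat ends that are not properly infinite. If the scaling group is trivial, this is a strong restriction.

**3.1 Lemma.** *Let $(M,\Delta)$ be a locally compact quantum group with trivial scaling group. Suppose that $M$ is not properly infinite. Then $\varphi$ and $\psi$ are traces, $\delta$ is affiliated with the center, and the dual is unimodular.*

**Proof.** Put $W_t=(\sigma_t\otimes\iota)W$. From $\Delta\sigma_t=(\iota\otimes\sigma_t)\Delta$ we get $(\Delta\otimes\iota)(W^*W_t)=(W^*W_t)_{23}$. Hence $W_t=W(1\otimes e^{itk})$ for a self-adjoint operator $k$.

Suppose that $k\neq0$. Choose $c>0$ and a unit vector $\xi$ in the spectral subspace of $k$ for $[c,\infty)$ or for $(-\infty,-c]$. The two cases are symmetric, and we take the first. Put $x_n=(\iota\otimes\omega_{\xi,e_n})W$. Unitarity of $W$ and (0.1) give $\sum x_n^*x_n=1$ and $\sum R(x_n)^*R(x_n)=1$. The second equation says that $\sum x_nx_n^*=1$.

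Let $Mz$ be a non-zero finite direct summand, with a normal tracial state $\operatorname{tr}$. On $Mz$ we have $\sigma_t=\operatorname{Ad}e^{ith}$, with $h$ self-adjoint and affiliated with $Mz$. Let $p_s$ be the spectral projection of $h$ for $[s,\infty)$. On $zH\otimes H$ we have $(e^{ith}\otimes1)W=W(e^{ith}\otimes e^{itk})$. So $x_np_s=p_{s+c}x_np_s$, and
$$\operatorname{tr}(p_s)=\sum_n\operatorname{tr}(x_np_sx_n^*)\le\sum_n\operatorname{tr}(p_{s+c}x_nx_n^*p_{s+c})=\operatorname{tr}(p_{s+c}).$$
By iteration, $\operatorname{tr}(p_s)=0$ for all $s$. This is impossible, because $p_s\to z$ as $s\to-\infty$.

So $\sigma$ is trivial. Then $\varphi$ and $\psi=\varphi R$ are traces and $\delta$ is central. By (0.1), $\hat\delta=1$. $\square$

**3.2 Assumption.** In the rest of this section, $A$ and $B$ have trivial scaling groups and neither is properly infinite.

Then $\varphi_A$, $\varphi_B$ and $\psi_B$ are traces, and $g=\delta_B^\circ$ is affiliated with $Z$. The weight $\varphi_L$, dual to $\varphi_B$, is both left and right invariant. For $\rho\in L_*$ we put $b_\rho=(\rho\otimes\iota)(W_L^*)$. These elements are $\sigma$-weakly dense in $B$. By (0.1),
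$$(\iota\otimes\rho)(U)=b_\rho^\circ,\qquad b_{\bar\rho}=R_B(b_\rho)^*=Jb_\rho J, \tag{3.1}$$
where $\bar\rho(f)=\overline{\rho(f^*)}$.

*From sections to operators*

The map $T=(\iota\otimes\varphi_L)\alpha$ is a normal faithful operator valued weight from $M$ to $A$ [V, Proposition 1.3]. Let $B_0$ be the ideal of $\varphi_B$-integrable elements of $B$. For $q\in B_0$ and $X\in\mathcal X$, put
$$X(q)=(\iota\otimes\varphi_B(\,\cdot\,q))(X)\in M.$$

**3.3 Lemma.** *We have $X(q)\in\mathfrak N_T$ and*
$$T(X(q)^*X'(q'))=(\iota\otimes\varphi_B)\big((1\otimes q^*)X^*X'(1\otimes q')\big). \tag{3.2}$$
*After rescaling $\varphi_A$, we have $\varphi=\varphi_A\circ T$.*

**Proof.** For $\mu\in M_*$ put $X_\mu=(\mu\otimes\iota)X$. By the definition of $\mathcal X$,
$$(\mu\otimes\iota)\alpha(X(q))=(\iota\otimes\varphi_B(\,\cdot\,X_\mu q))(W_L^*).$$
By the Plancherel formula, $\Lambda_L$ maps this element to $\Lambda_B(X_\mu q)$. Take $\mu=\omega_{\xi,e_n}$ and sum the inner products over $n$. This gives (3.2), evaluated at $\omega_\xi$.

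The weight $\varphi_A\circ T$ is normal and faithful. The elements $X(q)n$ with $n\in\mathfrak N_{\varphi_A}$ are square integrable for it. By Proposition 2.2 they have no common kernel, so the weight is semifinite. By (1.1),
$$T((\mu\otimes\iota)\Delta(x))=(\mu\otimes\iota)\Delta(T(x))$$
for positive $\mu$ and $x$. So the weight is left invariant, and hence a multiple of $\varphi$. $\square$

It follows that $\sigma$ is trivial on $A$. Thus $a^\circ\Lambda(x)=\Lambda(xa)$ for $a\in A$ and $x\in\mathfrak N_\varphi$.

**3.4 Lemma.** *For $x\in\mathfrak N_\varphi$ and $\rho\in L_*$ we have*
$$\Lambda((\iota\otimes\rho)\alpha(x))=b_\rho^\circ\Lambda(x). \tag{3.3}$$
*The operator $\nabla$ is affiliated with $Z$.*

**Proof.** Put $y=(\iota\otimes\rho)\alpha(x)$. By (1.1), $(\iota\otimes\mu)\Delta(y)=(\iota\otimes(\mu\otimes\rho)\alpha)\Delta(x)$ for $\mu\in M_*$. Right invariance shows that $\psi$ is invariant under $\alpha$. For $x\in\mathfrak N_\psi$, the same formula gives
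$$(\iota\otimes\mu)(V)\Gamma(y)=(\iota\otimes\mu)(V)(\iota\otimes\rho)(U)\Gamma(x).$$
Hence $\Gamma(y)=(\iota\otimes\rho)(U)\Gamma(x)$.

Since $\varphi_L$ is right invariant, $T(y)=\rho(1)T(x)$ for positive $x$ and $\rho$. So $\varphi=\varphi_A\circ T$ is invariant under $\alpha$ as well. For an action of a unimodular quantum group, the unitary implementation defined by any invariant n.s.f. weight is the canonical one [V, Propositions 4.1 and 4.3]. The two weights therefore give the same unitary $U$. With (3.1), this proves (3.3).

The unitaries $\nabla^{it}$ commute with $A$, and hence with $A^\circ$. They commute with $B$, because $\hat\tau$ is trivial on $B$. For $x\in\mathfrak N_\varphi\cap\mathfrak N_\varphi^*$, apply (3.3) to $y$ and to $y^*=(\iota\otimes\bar\rho)\alpha(x^*)$. By (3.1) we obtain
$$J\nabla^{1/2}b_\rho^\circ\Lambda(x)=Jb_\rho^\circ\nabla^{1/2}\Lambda(x).$$
So $\nabla$ also commutes with $B^\circ$. $\square$

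We let $a^\circ b^\circ\in P_1$ act on $H_A\otimes H_B$ as right multiplication by $a\otimes b$. This is the standard representation of $P_1$, and its commutant is $A\otimes B$.

**3.5 Proposition.** *For $X\in\mathcal X$ there is a bounded $P_1$-linear operator $S_X:H_A\otimes H_B\to H$ with*
$$S_X(\Lambda_A(n)\otimes\Lambda_B(q))=\Lambda(X(q)n)\qquad(n\in\mathfrak N_{\varphi_A},\ q\in B_0).$$
*We have $S_X^*S_{X'}=X^*X'$. The operators $S_i=S_{X_i}$ are partial isometries with $\sum_iS_iS_i^*=1$.*

**Proof.** Boundedness and the formula for $S_X^*S_{X'}$ follow from Lemma 3.3. Linearity over $A^\circ$ is clear. Since $\varphi_B$ is a trace,
$$(\iota\otimes\rho)\alpha(X(q)n)=X(qb_\rho)n .$$
Together with (3.3), this gives linearity over $B^\circ$.

Let $p$ be the projection onto the closed span of the ranges of all $S_X$. Letting $n$ tend to $1$, we see that $pH$ is also the closed span of the vectors $\Lambda(X(q))$ with $X(q)\in\mathfrak N_\varphi$. This space is invariant under $A$ and $B^\circ$. By (1.1), the maps $(\mu\otimes\iota)\Delta\otimes\iota$ preserve $\mathcal X$. So $pH$ is invariant under $\hat M$ as well.

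By (1.2), $p=z^\circ$ for a central projection $z\in B$. Then $X(q(1-z))=0$ for all $X$ and $q$. Proposition 2.2 gives $z=1$.

Finally, $S_X^*\big(\sum_iS_iS_i^*\big)S_{X'}=\sum_iX^*X_iX_i^*X'=S_X^*S_{X'}$. Hence $\sum_iS_iS_i^*=1$. $\square$

*The comparison of traces*

Let $P\subseteq B(H)$ have an n.s.f. trace $t$. Recall that the *dual trace* $t'$ on $P'$ is determined by $t'(SS^*)=t(S^*S)$ for bounded $P$-linear maps $S:L^2(P,t)\to H$. Here the commutant of $P$ on $L^2(P,t)$ is identified with the opposite algebra of $P$. We have $(t')'=t$. If $t$ is multiplied by a central density, then $t'$ is multiplied by the same density.

Let $t_i$ be the trace on $P_i$ obtained from $\varphi_A\otimes\varphi_B$ by Proposition 1.2. For instance, $t_2(ab^\circ)=\varphi_A(a)\varphi_B(b)$. By Proposition 3.5,
$$t_1'(y)=\sum_i(\varphi_A\otimes\varphi_B)(S_i^*yS_i)\qquad(y\in P_4^+). \tag{3.4}$$

Choose elements $b_m\in\mathfrak N_{\varphi_B}$ such that the vectors $\Lambda_B(b_m)$ form an orthonormal basis of $H_B$. The vectors $\Lambda_B(b_m^*)$ then form one too.

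**3.6 Lemma.** *Let $\zeta\in H$ lie in a spectral subspace of $g$ for a compact subset of $(0,\infty)$. Suppose that $\|b^\circ\zeta\|\le C\|\Lambda_B(b)\|$ for some $C$ and all $b\in\mathfrak N_{\varphi_B}$. Then for $c\in\mathfrak N_T$,*
$$\sum_m\|c\,b_m^\circ\zeta\|^2=\langle T(c^*c)g^{1/2}\zeta,g^{1/2}\zeta\rangle .$$

**Proof.** Put $\eta=g^{1/2}\zeta$ and $f_n=(\omega_{\eta,e_n}\otimes\iota)((c\otimes1)U^*)$. The right hand side equals $\sum_n\varphi_L(f_n^*f_n)$. By the definition of $U$,
$$f_n=(\iota\otimes\nu_nR_B)(W_L^*),\qquad\text{where }\nu_n(b)=\langle c\,b^\circ\eta,e_n\rangle .$$
The norm of $\nu_nR_B$ as a functional on $L^2(B,\varphi_B)$ is the norm of $\nu_n$ on $L^2(B,\psi_B)$. Since $\psi_B=\varphi_B(\delta_B\,\cdot\,)$, this is the norm of $b\mapsto\langle c\,b^\circ\zeta,e_n\rangle$ on $L^2(B,\varphi_B)$, which is finite. The Plancherel formula now gives
$$\varphi_L(f_n^*f_n)=\sum_m|\langle c\,b_m^\circ\zeta,e_n\rangle|^2 .$$
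Summing over $n$ proves the lemma. $\square$

We come to the main result of this section. It expresses the size of $H$ as a $P_1$-module in terms of the trace on the other algebra $P_2$.

**3.7 Theorem.** *Let $k=g\nabla$, a positive non-singular operator affiliated with $Z$. Then*
$$t_1'(kz)=t_2(z)\qquad\text{for all }z\in Z^+.$$

**Proof.** By normality, we may assume that $z$ is a projection on whose range $g^{\pm1}$ and $\nabla^{\pm1}$ are bounded. Let $\tilde z\in Z(A)\otimes Z(B)$ correspond to $z$ under $a\otimes b\mapsto ab^\circ$. Then $S_{\tilde zX}=zS_X$. Indeed, this formula is clear for elementary tensors. It extends by normality, because $S_{X'}^*S_{\tilde zX}=X'^*\tilde zX$.

Take $c\in\mathfrak N_T$ such that $e=T(c^*c)$ is a projection with $\varphi_A(e)<\infty$. Put $\eta=J\Lambda(c)$. For $a\in A$ we have
$$\omega_\eta(a)=\varphi(ac^*c)=\varphi_A(ae). \tag{3.5}$$

Let $X\in\mathcal X$ satisfy $X=\tilde zX$. Let $p\in A$ and $q\in B$ be projections of finite trace. Put
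$$\xi=S_X(\Lambda_A(p)\otimes\Lambda_B(q)),\qquad x_m=X(qb_m)p .$$
Then $\Lambda(x_m)=b_m^\circ\xi$. Apply Parseval's identity in $H_B$ to the elements $(\omega_{e_n,\eta}\otimes\iota)(X(p\otimes q))$ and sum over $n$. This gives
$$(\omega_\eta\otimes\varphi_B)(X(p\otimes q)X^*)=\sum_{n,m}|\langle x_me_n,\eta\rangle|^2=\sum_m\|x_m^*\eta\|^2 .$$

The vector $\Lambda(x_m)$ lies in $zH$, hence in the domain of $\nabla^{1/2}$. So $x_m^*\in\mathfrak N_\varphi$, and by Lemma 3.4,
$$x_m^*\eta=JcJ\Lambda(x_m^*)=Jc\,b_m^\circ\nabla^{1/2}\xi .$$
The vector $\zeta=\nabla^{1/2}\xi$ satisfies the hypotheses of Lemma 3.6, since $b^\circ\xi=S_X(\Lambda_A(p)\otimes\Lambda_B(qb))$. Therefore
$$(\omega_\eta\otimes\varphi_B)(X(p\otimes q)X^*)=\langle ek\xi,\xi\rangle .$$
Let $p$ and $q$ run through partitions of $1$ into projections of finite trace. We obtain
$$(\omega_\eta\otimes\varphi_B)(XX^*)=(\varphi_A\otimes\varphi_B)(S_X^*\,ek\,S_X).$$

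Now take $X=\tilde zX_i$ and sum over $i$. On the left we get $(\omega_\eta\otimes\varphi_B)(\tilde z)$, which is $t_2(ez)$ by (3.5). On the right we get $t_1'(ekz)$ by (3.4).

It remains to see that $1$ is an orthogonal sum of such projections $e$. Let $f\in A$ be a non-zero projection of finite trace. Choose $c_0\in\mathfrak N_T$ with $c_0f\ne0$, and put $h=fT(c_0^*c_0)f$. For small $\varepsilon>0$, the spectral projection $e$ of $h$ for $[\varepsilon,\infty)$ is non-zero. We have $e\le f$, and $c=c_0h^{-1/2}e$ satisfies $T(c^*c)=e$. A maximality argument completes the proof. $\square$

For the finite groups of Example 1.3, we have $k=1$, and both sides are the counting measure on $G$.

## 4. The main results

**4.1 Theorem.** *An extension whose ends have trivial scaling groups is cleft, and hence a cocycle bicrossproduct.*

Before the proof, we recall some facts about a semifinite algebra $P\subseteq B(H)$ with center $Z$. Let $z_P$ be the largest finite central projection of $P$. For any n.s.f. trace $t$ on $P$, it is also the largest central projection on which $t|_Z$ is semifinite.

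Where both $P$ and $P'$ are finite, the *coupling function* $d_P$ is defined by $t'(z)=t(d_Pz)$ for $z\in Z^+$. It does not depend on $t$, and $d_{P'}=d_P^{-1}$.

If $z_P=z_{P'}$ and $d_P=1$, then $H\cong L^2(P)$ as a $P$-module. To see this, consider the two coordinate projections in the commutant of $P$ on $L^2(P)\oplus H$. They are $\sigma$-finite and have central support $1$. On $1-z_P$ both are properly infinite. On $z_P$ both are finite, and they have the same center valued trace. So they are equivalent.

**Proof of Theorem 4.1.** By Proposition 2.2, we may work under Assumption 3.2. This assumption then holds for the dual extension too. Theorem 3.7 gives
$$t_1'(kz)=t_2(z)\qquad(z\in Z^+). \tag{4.1}$$

The anti-automorphism $j(x)=Jx^*J$ of $B(H)$ interchanges $P_1$ and $P_2$, and $j(a^\circ b^\circ)=aR_B(b)^\circ$. Since $\varphi_BR_B=\varphi_B(\delta_B\,\cdot\,)$, we have
$$t_2\circ j=t_1(g\,\cdot\,),\qquad t_1\circ j=t_2(g\,\cdot\,),\qquad t_1'\circ j=t_2'(g\,\cdot\,).$$
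Moreover $j(\nabla)=\nabla^{-1}$ and $j(g)=g^{-1}$. Replacing $z$ by $j(z)$ in (4.1), we get $t_2'(gk^{-1}z)=t_1(gz)$. So
$$t_2'(k^{-1}z)=t_1(z)\qquad(z\in Z^+). \tag{4.2}$$

The trace $t_1'$ lives on $P_4$ and the trace $t_2'$ on $P_3$. So (4.1) and (4.2) give $z_{P_4}=z_{P_2}$ and $z_{P_3}=z_{P_1}$. Passing to the dual extension interchanges $A$ with $B$ and $J$ with $\hat J$. It therefore fixes $P_1$ and $P_4$ and interchanges $P_2$ and $P_3$. Hence also $z_{P_4}=z_{P_3}$, and the four projections coincide.

On this common projection put $d_i=d_{P_i}$. Equations (4.1) and (4.2) become
$$t_1(kd_1z)=t_2(z),\qquad t_2(k^{-1}d_2z)=t_1(z).$$
Thus $d_1d_2=1$. For the dual extension, the same equation reads $d_1d_3=1$. Finally $d_2d_3=1$, because $P_3=P_2'$. Consequently $d_1^2=1$, and so $d_1=1$.

It follows that there is a $P_1$-linear unitary $S:H_A\otimes H_B\to H$. Each $S_i^*S$ lies in $A\otimes B$. Since $X_i^*X_l=S_i^*S_l$, the sum
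$$X=\sum_iX_i(S_i^*S)$$
converges strongly to an isometry in $\mathcal X$. We also have $X^*X_l=S^*S_l$, and hence
$$XX^*X_l=\sum_iX_iS_i^*S_l=X_l .$$
As $\sum_lX_lX_l^*=1$, the element $X$ is unitary. $\square$

*Special cases*

If $M$ itself has trivial scaling group, so do both ends. This gives a quantum version of the existence of Borel sections.

**4.2 Corollary.** *Let $\mathbb G$ be a Kac algebra and $\mathbb N$ a closed normal quantum subgroup in the sense of [V-V2]. Then $\mathbb G$ is a cocycle bicrossproduct of $\mathbb G/\mathbb N$ and $\hat{\mathbb N}$. In particular, $L^\infty(\mathbb G)$ is a cocycle crossed product of $L^\infty(\mathbb G/\mathbb N)$ by $\hat{\mathbb N}$.*

For commutative ends, the middle term often has a non-trivial scaling group [V-V1]. Theorem 4.1 covers this case too. Combined with the description of cleft extensions in [B-S-V, Section 3.1], it gives the following.

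**4.3 Corollary.** *Let $G_1$ and $G_2$ be second countable locally compact groups. Every extension $L^\infty(G_2)\to M\to\mathcal L(G_1)$ comes from a matched pair of groups with a compatible pair of cocycles. So the measurable Kac cohomology of [B-S-V] classifies all these extensions.*

For arbitrary ends there is a stable version. It follows from Proposition 2.2.

**4.4 Corollary.** *Let $A_0$ be a locally compact quantum group with a properly infinite von Neumann algebra, such as $L^\infty(SU_q(2))$ with $0<q<1$. For every extension $A\to M\to\hat B$, the extension $A\otimes A_0\to M\otimes A_0\to\hat B$ is a cocycle bicrossproduct.*

*An extension that is not a bicrossproduct*

**4.5 Theorem.** *There is an extension of compact quantum groups*
$$C(\mathbb Z_2)\to L^\infty(\mathbb G)\to L^\infty(\mathbb N)$$
*that is not cleft.*

**Proof.** Choose $\lambda>0$ with $\lambda^2+\lambda^{-2}=3$, and put
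$$F_1=1_3,\qquad F_2=\begin{pmatrix}0&\lambda\\ \lambda^{-1}&0\end{pmatrix}.$$
Then $F_i\bar F_i=1$ and $\operatorname{Tr}(F_i^*F_i)=3$ for $i=1,2$. By [B-DR-V, Section 5], the free orthogonal quantum groups $O_{F_1}^+$ and $O_{F_2}^+$ are unitarily monoidally equivalent, and their fundamental representations correspond. So we have one rigid C$^*$-tensor category $\mathcal C$ with two unitary fiber functors. It has a self-conjugate simple object $u$, to which these functors give the dimensions $3$ and $2$.

Let $\mathbb N=O_{F_1}^+\times O_{F_2}^+$. Its representation category is $\mathcal C\boxtimes\mathcal C$, on which $\mathbb Z_2$ acts by the flip $s$. Let $\mathcal D$ be the equivariantization. Its objects are pairs $(x,w)$, where $w:s(x)\to x$ is unitary and $w\,s(w)=1$. It is a rigid C$^*$-tensor category with simple unit. Forgetting $w$ and applying the fiber functor of $\mathbb N$ gives a unitary fiber functor on $\mathcal D$. By Tannaka–Krein duality [W], $\mathcal D=\operatorname{Rep}\mathbb G$ for a compact quantum group $\mathbb G$.

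Every object $x$ is contained in the equivariant object $\operatorname{Ind}x=x\oplus s(x)$. So $\mathbb N$ is a closed quantum subgroup of $\mathbb G$, and the forgetful functor is restriction. Induction is adjoint to it. The irreducible representations of $\mathbb G$ with a non-zero $\mathbb N$-fixed vector are thus the two summands $(1,\pm1)$ of $\operatorname{Ind}1$. Hence the fixed point algebra of $\mathbb N$ in $M=L^\infty(\mathbb G)$ is $A=C(\mathbb Z_2)$. We have an extension, with $B=\ell^\infty(\hat{\mathbb N})$.

Take $v=u\boxtimes1$, of dimension $3$, with matrix coefficients $v_{ij}$. Then $s(v)=1\boxtimes u$ has dimension $2$. By adjunction, $\operatorname{Ind}v$ is irreducible and is the only irreducible representation of $\mathbb G$ that contains $v$. It has dimension $5$ and contains $v$ once. By the Peter–Weyl theorem, $v$ has multiplicity $5$ in $(M,\alpha)$.

Let $1_v\in B$ be the minimal central projection belonging to $v$. A $3\times3$ matrix over $M$ lies in $\mathcal X(1\otimes1_v)$ exactly when each of its columns $(x_i)$ satisfies
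$$\alpha(x_i)=\sum_jx_j\otimes v_{ji}^* .$$
Such a column is an intertwiner from $\bar v\cong v$ into $M$. So $\mathcal X(1\otimes1_v)$ has dimension $3\cdot5=15$.

If $\mathcal X$ contained a unitary $X$, we would have $\mathcal X=X(A\otimes B)$. The same space would then have dimension $2\cdot9=18$. $\square$

In this example $A$ is a finite Kac algebra. By Lemma 2.1, the dual extension is not cleft either, and there the finite Kac algebra is the other end. So the hypothesis in Theorem 4.1 is needed at both ends. This completes the proof of the theorem in the introduction.

All three terms in the example come from Hopf $^*$-algebras with positive integrals. So the obstruction already occurs among the algebraic quantum groups considered in [De-VD-W], and it persists after passing to von Neumann algebras.

## 5. Conclusion and further research

For Kac algebras, the extension problem is now the same as the problem of finding cocycle matched pairs. For general locally compact quantum groups it is not, although it becomes so after the stabilization in Corollary 4.4. Three questions are not settled here.

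The first concerns ends that both have a finite direct summand, at least one of them having a non-trivial scaling group. Cleft and non-cleft extensions both occur in this case. We have not given a criterion in terms of the ends alone. Theorem 4.5 suggests that it should involve the ratio of quantum to ordinary dimensions.

The second is whether $L^\infty(\mathbb G)$ is a cocycle crossed product of $L^\infty(\mathbb G/\mathbb H)$ for every closed quantum subgroup $\mathbb H$ of a Kac algebra. Our proof needs normality, both for Proposition 1.2 and for the dual equation $d_1d_3=1$.

Finally, the sections that we construct are only measurable. It would be useful to know when the resulting actions and cocycles can be chosen at the level of multiplier Hopf algebras.
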